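\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Weight operators of submultiplicative filtrations \\ and division of holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{Abstract.}
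Finski proved that the weight operator of a submultiplicative filtration on a section ring is a Toeplitz operator, and that the corresponding weighted Bergman kernels converge pointwise.
We give a short proof of these theorems in their full generality.
It rests on a division lemma, obtained from H\"ormander's $L^2$-estimate, and it uses neither the Monge-Amp\`ere equation nor any asymptotics of the Bergman kernel beyond the leading term on the diagonal.

\tableofcontents

\section{Introduction}\label{sect_intro}

The aim of this article is to derive the theorems of Finski \cite{Fin} on weight operators and weighted Bergman kernels directly from the $L^2$-estimate for the $\dbar$-operator.

Let $X$ be a connected complex projective manifold of dimension $n$, and let $L$ be an ample line bundle on it, with a smooth Hermitian metric $h^L$ of positive curvature $\omega := c_1(L, h^L)$.
We endow $R_k := H^0(X, L^{\otimes k})$ with the $L^2$-product given by $h^L$ and $d\nu := \omega^n / n!$.
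Consider a decreasing, left-continuous, graded $\real$-filtration $\F$ on the section ring $R := \oplus_{k \geq 0} R_k$, for which the \textit{weight} $w(s) := \sup \{ \lambda : s \in \F^{\lambda} R_k \}$ of every non-zero $s \in R_k$ is finite.
It is \textit{submultiplicative} if
\begin{equation}
	w(s \cdot s') \geq w(s) + w(s') \quad \text{for all } s \in R_k, \ s' \in R_l,
\end{equation}
and \textit{bounded} if $w \leq Ck$ on $R_k \setminus \{0\}$, with $C$ independent of $k \geq 1$.
It is \textit{finitely generated} if its weights are integers and ${\rm Rees}(\F) := \sum_{\lambda \in \mathbb{Z}, k \in \nat} \tau^{-\lambda} \F^{\lambda} R_k \subset R[\tau, \tau^{-1}]$ is a finitely generated $\comp[\tau]$-algebra.
This last condition implies boundedness.

Choose an orthonormal basis $s_{i,k}$, $i = 1, \ldots, N_k$, of $R_k$, with weights $w_{i,k} := w(s_{i,k})$, so that each $\F^{\lambda} R_k$ is spanned by the $s_{i,k}$ with $w_{i,k} \geq \lambda$.
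The \textit{weight operator} $A_k \in {\rm End}(R_k)$ and the \textit{weighted Bergman kernel} of a continuous function $g : \real \to \real$ are
\begin{equation}
	A_k s_{i,k} := w_{i,k} \cdot s_{i,k},
	\qquad
	B_k^{\F, g}(x) := \sum_{i} g \Big( \frac{w_{i,k}}{k} \Big) |s_{i,k}(x)|^2.
\end{equation}
Their asymptotics are governed by the \textit{geodesic ray} $h^L e^{-u_t}$, $t \geq 0$, of Phong-Sturm \cite{PS1} and Ross-Witt Nystr\"om \cite{RWN}, and more precisely by its initial speed $\phi = \phi(h^L, \F)$.
As in \cite[\S 2]{Fin}, these are defined by
\begin{equation}\label{eq_ray}
	u_t := \Big( \limsup_{k \to \infty} \frac{1}{k} \log \sum_i e^{t w_{i,k}} |s_{i,k}|^2 \Big)^*,
	\qquad
	\phi := \lim_{t \to 0^+} \frac{u_t}{t},
\end{equation}
where the star denotes upper semicontinuous regularization on $X$.
Here is the first of the three statements that we prove.

\begin{thm}[{cf. \cite[Theorem 1.1]{Fin}}]\label{thm_berg}
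	Let $\F$ be bounded and submultiplicative.
	There is a lower semicontinuous function $m : X \to \real$, equal to $\phi$ almost everywhere, such that for every continuous $g$, the functions $k^{-n} B_k^{\F, g}$ are uniformly bounded and converge to $g(m)$ at every point.
	If $\F$ is finitely generated, then $m = \phi$ everywhere and the convergence is uniform.
\end{thm}

For $f \in L^{\infty}(X)$, define $T_{f,k} \in {\rm End}(R_k)$ by $T_{f,k} s := P(f s)$, where $P$ is the orthogonal projection from $L^2(X, L^{\otimes k})$ onto $R_k$.
We write $\| T \|$ for the operator norm, and $\| T \|_p := ( N_k^{-1} {\rm Tr} [|T|^p] )^{1/p}$ for the normalized Schatten norm.
In the terminology of \cite{Fin}, the next two theorems say that $A_k / k$ is a \textit{Toeplitz operator}, respectively a \textit{Toeplitz operator of Schatten class}, with symbol $\phi$.

\begin{thm}[{\cite[Theorem 1.4]{Fin}}]\label{thm_norm}
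	If $\F$ is finitely generated and submultiplicative, then $\phi$ is continuous and $\| \frac{1}{k} A_k - T_{\phi, k} \| \to 0$, as $k \to \infty$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{Fin}}]\label{thm_schatten}
	If $\F$ is bounded and submultiplicative, then $\phi \in L^{\infty}(X)$, the norms $\| \frac{1}{k} A_k \|$ are bounded, and $\| \frac{1}{k} A_k - T_{\phi, k} \|_p \to 0$, as $k \to \infty$, for every $p \in [1, +\infty[$.
\end{thm}

\begin{rem}
	a) Theorem \ref{thm_berg} is slightly more precise than the statement in \cite{Fin}, where the limit is identified only almost everywhere.
	It shows, for instance, that at \textit{every} $x \in X$, the partial Bergman kernel $k^{-n} \sum_{w_{i,k} \geq k \lambda} |s_{i,k}(x)|^2$ tends to $1$ for $\lambda < m(x)$ and to $0$ for $\lambda > m(x)$.

	b) The functions $m$ and $\phi$ can differ. In \cite[\S 2, Example 1]{Fin}, one has $\phi = 1$, while $m$ vanishes at one point.
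\end{rem}

Let us place these results in context.
The limiting distribution of the eigenvalues of $A_k / k$ exists by H.~Chen \cite{HChen} and Boucksom-Chen \cite{BC}.
It was expressed through $\phi$, in increasing generality, by Witt Nystr\"om \cite{WN}, Hisamoto \cite{His} and Finski \cite{FinSubm}.
The theorems above refine these results, and our proof does not rely on them.

The only earlier proof that we know of is the original one.
In \cite{Fin}, Theorem \ref{thm_norm} is reduced, by the estimates for test configurations from \cite{FinTits}, to a theorem on the transfer operator between two $L^2$-norms.
The latter depends on the curvature asymptotics of Ma-Zhang \cite{MZ}, on X.~Chen's $\epsilon$-geodesics \cite{XChen}, and on the quantization of geodesics from \cite{FinRing}.
Theorem \ref{thm_schatten} is then obtained by approximating $\F$ by finitely generated filtrations, using Darvas-Lu \cite{DL} and Boucksom-Jonsson \cite{BJ}.
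Theorem \ref{thm_berg} requires in addition the composition law for Toeplitz operators, the off-diagonal expansion of Dai-Liu-Ma \cite{DLM}, and a superadditivity theorem based on \cite{FinRing} and on the stability of the Cholesky decomposition.

None of these tools appears below.
Apart from textbook facts, we quote three theorems, all stated in Section \ref{sect_prel}: Tian's theorem, the $L^2$-estimate, and the regularization of $\omega$-psh functions.
We do not recover the two intermediate theorems of \cite{Fin} on transfer operators and on superadditivity, which have their own interest; see \cite{FinEig} for a later application of the first.

Our approach is to show that sections of weight close to $k \lambda$ concentrate near the level set $\{ \phi = \lambda \}$.
By (\ref{eq_ray}), the sections in $\F^{k \lambda} R_k$ are exponentially small where $\phi < \lambda$.
The real task is the converse: a section concentrated where $\phi > \lambda$ should be close to $\F^{k \lambda} R_k$.
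To see this, we divide the section repeatedly by a rescaled basis of $R_d$, for one fixed $d$, and discard the monomials of low weight.
This gives a criterion, Proposition \ref{prop_crit}, which involves only the degree $d$ and an auxiliary $\omega$-psh function.
Three choices of that function then give the pointwise convergence, the identity $m = \phi$ almost everywhere, and the identity $m = \phi$ in the finitely generated case.

Several of the ingredients have a history.
Division by means of $\dbar$-estimates goes back to H\"ormander \cite{Hor} and Skoda \cite{Sko}.
Comparing norms on $R_k$ with those induced from a fixed $R_d$ is central to \cite{FinRing}, \cite{FinSubm}, where it is done through the Ohsawa-Takegoshi theorem, and the idea that the mean weight at a point is almost monotone in $k$ is from \cite[\S 6]{Fin}.
Localization by a weight vanishing on an open set, as well as the language of allowed and forbidden regions, comes from the theory of partial Bergman kernels, see Berman \cite{Ber}, Ross-Singer \cite{RS}, Coman-Marinescu \cite{CM} and Zelditch-Zhou \cite{ZZ}.
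The hypothesis of Proposition \ref{prop_crit} is modeled on the description by Darvas \cite{Dar} of the initial speed of a geodesic through contact sets of envelopes.
Other borrowed ideas are credited where they are used.

Section \ref{sect_prel} collects the preliminaries.
In Section \ref{sect_pf}, we deduce the three theorems from a localization statement and from the comparison of $m$ with $\phi$.
These are established in Sections \ref{sect_div} and \ref{sect_contact} respectively.

\paragraph{Notation.}
We put $dd^c := \frac{\sqrt{-1}}{2 \pi} \partial \dbar$, and call a quasi-plurisubharmonic function $v$ \textit{$\omega$-psh} if $\omega + dd^c v \geq 0$.
For a continuous function $v$ and a section or form $\sigma$ with values in $L^{\otimes k}$, we set $\| \sigma \|_v^2 := \int_X |\sigma|^2 e^{-kv} d \nu$, and we omit the subscript when $v = 0$.
The orthogonal projection onto $R_k$ for this norm is denoted by $P_v$.
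The constant $C$ may change from line to line.

A \textit{chart} is a system of holomorphic coordinates $z$ identifying an open subset of $X$ with $\ball_4$, where $\ball_r := \{ |z| < r \} \subset \comp^n$.
In a chart, we fix a smooth function $0 \leq \chi \leq 1$, compactly supported in $\ball_3$ and equal to $1$ on $\ball_2$, and we define smooth functions on $X$ by
\begin{equation}\label{eq_parab}
	\rho_a := \chi \cdot |z - a|^2 + 1 - \chi, \qquad a \in \overline{\ball}_1.
\end{equation}
Thus $\rho_a = |z - a|^2$ on $\ball_2$, and $\rho_a \geq 1$ elsewhere.

\section{Bergman kernels, $L^2$-estimates and geodesic rays}\label{sect_prel}

In this section, we state the results that we quote and record some direct consequences of the definitions.
From now on, $\F$ is bounded and submultiplicative.

The ring $R$ is finitely generated, cf. \cite[Example 2.1.30]{Laz}, so $w \geq -Ck$ on $R_k$, $k \geq 1$, for some integer $C$.
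Adding $Ck$ to the weights on $R_k$ shifts both $A_k / k$ and $\phi$ by $C$, and preserves all our hypotheses.
We may therefore assume that for some $M > 0$,
\begin{equation}\label{eq_normal}
	0 \leq w(s) \leq M k \quad \text{for all } s \in R_k \setminus \{0\}, \ k \geq 1.
\end{equation}

\paragraph{Bergman kernels.}
Let $B_k := \sum_i |s_{i,k}|^2$ and $b_k := \max_X B_k$.

\begin{thm}[{Tian \cite{Tian}, cf. \cite[Theorem 4.1.1]{MM}}]\label{thm_tian}
	As $k \to \infty$, $k^{-n} B_k \to 1$ uniformly on $X$.
\end{thm}

By the Cauchy-Schwarz inequality, for any set $J$ of indices and any $x \in X$,
\begin{equation}\label{eq_extr}
	\sum_{i \in J} |s_{i,k}(x)|^2 = \max \Big\{ |s(x)|^2 : s \in {\rm span}(s_{i,k})_{i \in J}, \ \| s \| \leq 1 \Big\}.
\end{equation}
Around $x$, the bundle $L$ has a holomorphic frame of norm $\exp(O(\dist(x, \cdot)^2))$, uniformly in $x$.
Cauchy's estimates in this frame give, for $s \in R_k$ and the Chern connection $\nabla$,
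\begin{equation}\label{eq_cauchy}
	|s(x)|^2 + \frac{1}{k} |\nabla s(x)|^2 \leq C k^n \int_{\dist(x, \cdot) < 1/\sqrt{k}} |s|^2 d\nu.
\end{equation}
The identity (\ref{eq_extr}) also holds for each component of $\nabla s(x)$, so $\sum_i |\nabla s_{i,k}|^2 \leq C k^{n+1}$.
Consequently,
\begin{equation}\label{eq_grad}
	\sum_i \big| d |s_{i,k}|^2 \big| \leq 2 B_k^{1/2} \Big( \sum_i |\nabla s_{i,k}|^2 \Big)^{1/2} \leq C k^{n + 1/2}.
\end{equation}

\paragraph{The $L^2$-estimate and envelopes.}
Applied to $(n,1)$-forms with values in $L^{\otimes k} \otimes K_X^{-1}$, the estimate of H\"ormander and Demailly reads as follows.

\begin{thm}[{cf. \cite[Corollary 5.3]{DemBook}}]\label{thm_horm}
	Let $v$ be continuous, with $\omega + dd^c v \geq \delta \omega$ for some $\delta > 0$.
	There is $C > 0$ such that for all large $k$ and all smooth sections $\sigma$ of $L^{\otimes k}$, we have $\| \sigma - P_v \sigma \|_v \leq C k^{-1/2} \| \dbar \sigma \|_v$.
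\end{thm}

\begin{thm}[{Demailly \cite{DemReg}, see also \cite{BK}}]\label{thm_reg}
	Every $\omega$-psh function on $X$ is the limit of a decreasing sequence of smooth $\omega$-psh functions.
\end{thm}

We need only the following standard consequence: \textit{the largest $\omega$-psh minorant $v$ of a continuous function $f$ is continuous}.
Indeed, let $v_j$ be smooth $\omega$-psh functions decreasing to $v$, and let $\epsilon > 0$.
By Dini's theorem, $v_j \leq f + \epsilon$ for large $j$, and then $v_j - \epsilon \leq v \leq v_j$.

\paragraph{Geodesic rays.}
For $t \geq 0$, put
\begin{equation}\label{eq_utk}
	u_{t,k} := \frac{1}{k} \log \Big( \frac{1}{b_k} \sum_i e^{t w_{i,k}} |s_{i,k}|^2 \Big).
\end{equation}
Whenever we use this notation or divide by $B_k$, the degree is taken so large that $L^{\otimes k}$ is very ample.
Then $u_{t,k}$ is smooth and $\omega + dd^c u_{t,k} > 0$.
It is convex in $t$, and $u_{0,k} \leq u_{t,k} \leq Mt$.
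By Theorem \ref{thm_tian}, $u_{0,k} \to 0$ and $u_t = (\limsup_k u_{t,k})^*$.
Hence $u_t$ is convex in $t$, and $0 \leq u_t \leq Mt$.
It follows that
\begin{equation}\label{eq_phi_inf}
	\phi = \inf_{t > 0} \frac{u_t}{t}.
\end{equation}
In particular, $\phi$ is upper semicontinuous and takes values in $[0, M]$.

\section{Localization of spectral subspaces, proofs of Theorems \ref{thm_berg}, \ref{thm_norm}, \ref{thm_schatten}}\label{sect_pf}

The purpose of this section is to reduce the three theorems to two statements, which are proved in the remaining sections.
For $x \in X$, consider the following probability measure on $[0, M]$, its mean, and the upper limit of the means:
\begin{equation}\label{eq_mu}
	\mu_{k,x} := \sum_i \frac{|s_{i,k}(x)|^2}{B_k(x)} \, \delta_{w_{i,k} / k},
	\qquad
	m_k(x) := \int \lambda \, d\mu_{k,x}(\lambda),
	\qquad
	m := \limsup_{k \to \infty} m_k.
\end{equation}
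Let $\Pi_k^{\geq \lambda} \in {\rm End}(R_k)$ be the orthogonal projection onto $\F^{k \lambda} R_k$, and let $\Pi_k^{< \lambda} := {\rm Id} - \Pi_k^{\geq \lambda}$.
Composing them with multiplication by an indicator function $\one_U$, we get operators from $R_k$ to $L^2(X, L^{\otimes k})$.

\begin{defn}
	A point $x \in X$ is \textit{$\lambda$-allowed} (resp. \textit{$\lambda$-forbidden}) if it has a neighborhood $U$ such that $\| \one_U \Pi_k^{< \lambda} \| \to 0$ (resp. $\| \one_U \Pi_k^{\geq \lambda} \| \to 0$), as $k \to \infty$.
\end{defn}

By Theorem \ref{thm_tian}, (\ref{eq_extr}) and (\ref{eq_cauchy}), uniformly for $y$ in a neighborhood of $x$, we have
\begin{equation}\label{eq_tails}
\begin{aligned}
	& \mu_{k,y}(]-\infty, \lambda[) \to 0, \text{ and hence } m(y) \geq \lambda, && \text{if $x$ is $\lambda$-allowed},
	\\
	& \mu_{k,y}([\lambda, +\infty[) \to 0, \text{ and hence } m(y) \leq \lambda, && \text{if $x$ is $\lambda$-forbidden}.
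\end{aligned}
\end{equation}
The first statement is proved in Section \ref{sect_div}.

\begin{thm}\label{thm_loc}
	Every $x \in X$ is $\lambda$-allowed for $\lambda < m(x)$, and $\lambda$-forbidden for $\lambda > \phi(x)$.
\end{thm}

\begin{cor}\label{cor_dirac}
	The function $m$ is lower semicontinuous, and $m \leq \phi$.
	For every $x \in X$, the measures $\mu_{k,x}$ converge weakly to the Dirac mass at $m(x)$.
\end{cor}

\begin{proof}
	The first two claims follow from Theorem \ref{thm_loc} and (\ref{eq_tails}).
	For the third, write
	\begin{equation}
		\int |\lambda - m(x)| \, d\mu_{k,x}(\lambda) = m_k(x) - m(x) + 2 \int \max(m(x) - \lambda, 0) \, d\mu_{k,x}(\lambda).
	\end{equation}
	The last integral tends to $0$, again by Theorem \ref{thm_loc} and (\ref{eq_tails}), while $\limsup_k (m_k(x) - m(x)) = 0$ by definition.
\end{proof}

The second statement is proved in Section \ref{sect_contact}.

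\begin{thm}\label{thm_symb}
	We have $m = \phi$ almost everywhere. If $\F$ is finitely generated, then $m = \phi$ everywhere.
\end{thm}

Since $m$ is lower semicontinuous and $\phi$ is upper semicontinuous, it follows that $\phi$ is continuous when $\F$ is finitely generated.

\begin{proof}[Proof of Theorem \ref{thm_berg}]
	We have $B_k^{\F, g}(x) = B_k(x) \int g \, d\mu_{k,x}$, so the first part follows from Theorem \ref{thm_tian}, Corollary \ref{cor_dirac} and Theorem \ref{thm_symb}.
	Let $\F$ be finitely generated, and let $\epsilon > 0$.
	By Theorem \ref{thm_loc} and (\ref{eq_tails}), every $x$ has a neighborhood on which $|\phi(y) - \phi(x)| < \epsilon$ and $\mu_{k,y}([\phi(x) - \epsilon, \phi(x) + \epsilon]) \to 1$ uniformly in $y$.
	Finitely many such neighborhoods cover $X$, and $g$ is uniformly continuous on $[0, M]$, so the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_norm}]
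	Fix $\epsilon > 0$.
	For integers $0 \leq j \leq M / \epsilon$, let $\Pi_{k,j}$ be the spectral projection of $A_k / k$ for the interval $[j \epsilon, (j+1) \epsilon[$, and let $U_j := \{ |\phi - j \epsilon| < 2 \epsilon \}$.
	By Theorems \ref{thm_loc} and \ref{thm_symb}, each point of the compact set $X \setminus U_j$ is either $(j+1)\epsilon$-allowed or $j \epsilon$-forbidden.
	Hence $\| \one_{X \setminus U_j} \Pi_{k,j} \| \to 0$.
	For $s \in R_k$ of unit norm, put $s_j := \Pi_{k,j} s$ and write
	\begin{equation}
		\phi s - \frac{A_k}{k} s
		=
		\sum_j \one_{U_j} (\phi - j \epsilon) s_j
		+
		\sum_j \one_{X \setminus U_j} (\phi - j \epsilon) s_j
		+
		\sum_j \Big( j \epsilon - \frac{A_k}{k} \Big) s_j.
	\end{equation}
	A point lies in at most four of the $U_j$, and $\sum \| s_j \|^2 = 1$, so the first sum has norm at most $4 \epsilon$.
	The second tends to $0$ uniformly in $s$, and the third has norm at most $\epsilon$.
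	Applying $P$, we obtain $\limsup_k \| T_{\phi, k} - A_k / k \| \leq 5 \epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_schatten}]
	The operators $A_k / k$ and $T_{\phi, k}$ have norm at most $M$.
	Their difference $D_k$ sends $s_{i,k}$ to $P ( (w_{i,k} / k - \phi) s_{i,k} )$, and so
	\begin{equation}
		{\rm Tr} \big[ |D_k|^2 \big]
		\leq
		\sum_i \Big\| \Big( \frac{w_{i,k}}{k} - \phi \Big) s_{i,k} \Big\|^2
		=
		\int_X \Big( \int (\lambda - \phi(x))^2 d\mu_{k,x}(\lambda) \Big) B_k(x) \, d\nu(x).
	\end{equation}
	The inner integral is bounded, and it tends to $0$ almost everywhere by Corollary \ref{cor_dirac} and Theorem \ref{thm_symb}.
	As $N_k = \int B_k d\nu$, the functions $B_k / N_k$ are uniformly bounded by Theorem \ref{thm_tian}.
	Thus $\| D_k \|_2 \to 0$ by dominated convergence.
	Finally, $\| D_k \|_p \leq \| D_k \|_2$ for $p \leq 2$, and $\| D_k \|_p^p \leq (2M)^{p-2} \| D_k \|_2^2$ for $p \geq 2$.
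\end{proof}

\section{Division of holomorphic sections, a proof of Theorem \ref{thm_loc}}\label{sect_div}

This section is built around the following criterion, in which information in a single degree controls all large degrees.

\begin{prop}\label{prop_crit}
	Let $x \in X$ and $\lambda \in \real$. Suppose that for some $t > 0$, some degree $d$ and some $\omega$-psh function $v$, we have
	\begin{equation}\label{eq_crit}
		v \leq \min(0, u_{t,d} - t \lambda) \quad \text{on } X, \qquad v(x) = 0.
	\end{equation}
	Then $x$ is $\lambda'$-allowed for every $\lambda' < \lambda$.
\end{prop}

We first explain why it implies the localization.

\begin{proof}[Proof of Theorem \ref{thm_loc}]
	Let $\lambda > \lambda' > \phi(x)$.
	By (\ref{eq_phi_inf}), $u_t(x) < t \lambda'$ for some $t > 0$.
	By the upper semicontinuity of $u_t$ and Hartogs' lemma, there is a neighborhood of $x$ on which $u_{t,k} \leq t \lambda'$ for all large $k$.
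	On this neighborhood,
	\begin{equation}
		\sum_{w_{i,k} \geq k \lambda} |s_{i,k}|^2 \leq b_k e^{k (u_{t,k} - t \lambda)} \leq C k^n e^{-kt(\lambda - \lambda')},
	\end{equation}
	so $x$ is $\lambda$-forbidden by (\ref{eq_extr}).

	Now let $\lambda < m(x)$.
	Since $\lambda$ is arbitrary, it suffices to verify (\ref{eq_crit}).
	Take a chart centered at $x$, and let $v := - \kappa \rho_0$, with $\kappa > 0$ so small that $v$ is $\omega$-psh.
	Then $v(x) = 0$ and $v \leq - c r^2$, where $r := \dist(x, \cdot)$ and $c > 0$.
	By Jensen's inequality,
	\begin{equation}
		u_{t,d}(y) = \frac{1}{d} \log \int e^{t d \xi} \, d\mu_{d,y}(\xi) + \frac{1}{d} \log \frac{B_d(y)}{b_d}
		\geq
		t \, m_d(y) - \frac{\epsilon_d}{d},
	\end{equation}
	where $\epsilon_d := \log (b_d / \min B_d)$ tends to $0$ by Theorem \ref{thm_tian}.
	By (\ref{eq_normal}), (\ref{eq_grad}) and Theorem \ref{thm_tian}, the function $m_d$ is $C \sqrt{d}$-Lipschitz, with $C$ independent of $d$.
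	For $t := \eta / d$, $\eta > 0$, we deduce that
	\begin{equation}
		u_{t,d} - v
		\geq
		t \, m_d(x) - C t \sqrt{d} \, r + c r^2 - \frac{\epsilon_d}{d}
		\geq
		t \Big( m_d(x) - \frac{C^2 \eta}{4c} - \frac{\epsilon_d}{\eta} \Big).
	\end{equation}
	Choose $\eta$ small, and then $d$ large with $m_d(x)$ close to $m(x)$.
	The right-hand side is then at least $t \lambda$, as required.
\end{proof}

The proof of Proposition \ref{prop_crit} needs two lemmas.
The first bounds the distance from a section to $\F^{k \lambda} R_k$ by a weighted $L^2$-norm.

\begin{lem}\label{lem_div}
	Fix $t > 0$, a degree $d$ and $\epsilon > 0$.
	There is $C > 0$ such that for all large $k$, all $s \in R_k$ and all $\lambda \in \real$,
	\begin{equation}
		\| \Pi_k^{< \lambda} s \|^2 \leq C e^{k (t \lambda + \epsilon)} \| s \|_{u_{t,d}}^2.
	\end{equation}
\end{lem}

\begin{proof}
	Put $u := u_{t,d}$ and $e_i := b_d^{-1/2} e^{t w_{i,d} / 2} s_{i,d}$, so that $\sum |e_i|^2 = e^{du}$.
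	Let $\gamma_i$ be the smooth section of $L^{\otimes (-d)}$ given in local holomorphic frames by $\overline{e}_i / \sum_j e_j \overline{e}_j$.
	For $s \in R_{l + d}$, we have
	\begin{equation}\label{eq_smooth_div}
		s = \sum_i e_i \cdot \gamma_i s,
		\qquad
		\sum_i \| \gamma_i s \|_u^2 = \| s \|_u^2,
		\qquad
		\| \dbar (\gamma_i s) \|_u \leq C \| s \|_u,
	\end{equation}
	with $C$ independent of $l$.
	By Theorem \ref{thm_horm}, the endomorphism $Q s := \sum_i e_i \cdot P_u(\gamma_i s)$ of $R_{l+d}$ satisfies $\| s - Qs \|_u \leq C l^{-1/2} \| s \|_u$ for large $l$.
	So there is $l_0 \geq 1$ such that for $l \geq l_0$, it is invertible and $\| Q^{-1} s \|_u^2 \leq e^{\epsilon} \| s \|_u^2$.
	The holomorphic sections $a_i := P_u(\gamma_i Q^{-1} s) \in R_l$ then satisfy
	\begin{equation}\label{eq_hol_div}
		s = \sum_i e_i a_i, \qquad \sum_i \| a_i \|_u^2 \leq e^{\epsilon} \| s \|_u^2.
	\end{equation}

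	Now let $s \in R_k$, and write $k = qd + l$ with $l_0 \leq l < l_0 + d$.
	For a sequence of indices $I = (i_1, \ldots, i_q)$, put $e_I := e_{i_1} \cdots e_{i_q}$ and $w_I := w_{i_1, d} + \cdots + w_{i_q, d}$.
	Applying (\ref{eq_hol_div}) $q$ times, we find $a_I \in R_l$ with
	\begin{equation}\label{eq_iter}
		s = \sum_I e_I a_I,
		\qquad
		\sum_I \| a_I \|^2 \leq C \sum_I \| a_I \|_u^2 \leq C e^{\epsilon k} \| s \|_u^2.
	\end{equation}
	Here $C$ is independent of $k$, because $l$ is bounded.
	By submultiplicativity and (\ref{eq_normal}), $w(e_I a_I) \geq w_I$, so $\Pi_k^{< \lambda}$ annihilates the terms with $w_I \geq k \lambda$.
	For the remaining terms, we have the pointwise bound
	\begin{equation}
		\sum_{w_I < k \lambda} |e_I|^2 \leq e^{t k \lambda} \Big( \frac{B_d}{b_d} \Big)^q \leq e^{t k \lambda}.
	\end{equation}
	By the Cauchy-Schwarz inequality, $\| \Pi_k^{< \lambda} s \|^2 \leq \| \sum_{w_I < k \lambda} e_I a_I \|^2 \leq e^{t k \lambda} \sum_I \| a_I \|^2$, and we conclude by (\ref{eq_iter}).
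\end{proof}

The second lemma spreads the equality $v(x) = 0$ to a neighborhood of $x$.
Its proof uses translation and gluing, in the manner of Walsh \cite{Wal}.

\begin{lem}\label{lem_flat}
	Let $f$ be continuous, and let $v \leq \min(0, f)$ be $\omega$-psh with $v(x) = 0$.
	For every $\epsilon > 0$, there is a continuous function $v' \leq \min(0, f + \epsilon)$ which vanishes near $x$ and satisfies $\omega + dd^c v' \geq \delta \omega$ for some $\delta > 0$.
\end{lem}

\begin{proof}
	Replacing $v$ by the largest $\omega$-psh minorant of $\min(0, f)$, we may assume that $v$ is continuous.
	Take a chart centered at $x$, and let $\eta \in ]0, 1[$.
	Choose $r \in ]0, \eta[$ so small that the continuous function $v_r(z) := \max_{|a| \leq r} v(z + a)$ satisfies $v_r \leq v + \eta$ on $\ball_3$.
	We have $v_r \leq 0$, with equality on $\ball_r$.
	Since $\omega$ is smooth, $dd^c v_r \geq -(1 + C r) \omega$ on $\ball_3$.
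	The function
	\begin{equation}
		\tilde{v} := \max \big( v_r - 2 \eta (1 - \chi), \ v - \eta \big)
	\end{equation}
	equals $v - \eta$ where $\chi = 0$, so it extends by $v - \eta$ to a continuous function on $X$.
	It is non-positive and vanishes on $\ball_r$.
	Moreover, $|\tilde{v} - v| \leq \eta$ and $dd^c \tilde{v} \geq -(1 + C_0 \eta) \omega$, with $C_0 > 0$ independent of $\eta$.
	For small $\eta$, the function $v' := \tilde{v} / (1 + 2 C_0 \eta)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_crit}]
	Let $\epsilon := t (\lambda - \lambda') / 3$, and let $v'$ be given by Lemma \ref{lem_flat} for $f := u_{t,d} - t \lambda$.
	Choose a smooth function $0 \leq \theta \leq 1$, supported in $\{ v' = 0 \}$ and equal to $1$ on a neighborhood $U$ of $x$.
	Let $s$ be a unit vector in the image of $\Pi_k^{< \lambda'}$, and put $s' := P_{v'}(\theta s)$.
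	As $v' \leq 0$, with equality on the support of $\theta$, Theorem \ref{thm_horm} gives, for large $k$,
	\begin{equation}
		\| \theta s - s' \| \leq \| \theta s - s' \|_{v'} \leq C k^{-1/2}.
	\end{equation}
	We also have $\| s' \|_{v'} \leq \| \theta s \|_{v'} \leq 1$.
	Since $v' \leq u_{t,d} - t \lambda + \epsilon$, this implies $\| s' \|_{u_{t,d}}^2 \leq e^{-k(t \lambda - \epsilon)}$.
	Lemma \ref{lem_div} then yields $\| \Pi_k^{< \lambda'} s' \|^2 \leq C e^{- \epsilon k}$.
	Therefore,
	\begin{equation}
		\int_U |s|^2 d\nu
		\leq
		\langle \theta s, s \rangle
		=
		\langle \theta s - s', s \rangle + \langle \Pi_k^{< \lambda'} s', s \rangle
		\leq
		C k^{-1/2} + C e^{- \epsilon k / 2},
	\end{equation}
	with $C$ independent of $s$ and $k$.
\end{proof}

\section{Contact sets and the symbol, a proof of Theorem \ref{thm_symb}}\label{sect_contact}

We already know that $m \leq \phi$, so the goal of this section is to bound $m$ from below.
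We use Proposition \ref{prop_crit} again, this time for large $t$.

\begin{lem}\label{lem_max}
	Let $v$ be an $\omega$-psh function such that, for some $d$ and $C$, we have $v + t \lambda \leq u_{t,d} + C$ for all $t \geq 0$.
	If $v$ attains its maximum at $x$, then $m(x) \geq \lambda$.
\end{lem}

\begin{proof}
	For $\lambda' < \lambda$ and $t$ large, $v - v(x) \leq \min(0, u_{t,d} - t \lambda')$.
	Apply Proposition \ref{prop_crit} and (\ref{eq_tails}), and let $\lambda' \to \lambda$.
\end{proof}

Holomorphic sections provide such functions.
Let $s \in R_k \setminus \{0\}$, $k \geq 1$, and let $d$ be a large multiple of $k$.
Then $s^{d/k}$ is a linear combination of the $s_{i,d}$ with $w_{i,d} \geq d \, w(s) / k$.
By the Cauchy-Schwarz inequality, there is a constant $C_{s,d}$ such that
\begin{equation}\label{eq_section}
	\frac{1}{k} \log |s|^2 + t \, \frac{w(s)}{k} \leq u_{t,d} + C_{s,d} \quad \text{for all } t \geq 0.
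\end{equation}
Following Ross-Witt Nystr\"om \cite{RWN}, we consider the envelopes
\begin{equation}
	v_{\lambda} := \big( \sup_{v \in \mathcal{S}_{\lambda}} v \big)^*,
	\qquad
	\mathcal{S}_{\lambda} := \Big\{ \frac{1}{k} \log |s|^2 : k \geq 1, \ s \in \F^{k \lambda} R_k \setminus \{0\}, \ \max_X |s| \leq 1 \Big\}.
\end{equation}
If $\mathcal{S}_{\lambda}$ is empty, $v_{\lambda} = - \infty$; otherwise, $v_{\lambda}$ is a non-positive $\omega$-psh function.
The next lemma is an elementary part of the Legendre duality between $u_t$ and $v_{\lambda}$ found in \cite{RWN}.

\begin{lem}\label{lem_contact}
	If $\phi(x) > \lambda$, then $v_{\lambda}(x) = 0$.
\end{lem}

\begin{proof}
	A unit vector $s \in R_k$ satisfies $|s|^2 \leq b_k$, so $\sum_{w_{i,k} \geq k \lambda} |s_{i,k}|^2 \leq b_k e^{k v_{\lambda}}$ by (\ref{eq_extr}).
	Splitting the sum in (\ref{eq_utk}) at the weight $k \lambda$, we get $e^{k u_{t,k}} \leq e^{k t \lambda} + e^{k (tM + v_{\lambda})}$, and hence $u_t \leq \max(t \lambda, tM + v_{\lambda})$.
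	For $t > 0$, we have $u_t(x) > t \lambda$ by (\ref{eq_phi_inf}), so $v_{\lambda}(x) > t(\lambda - M)$.
	Now let $t \to 0$.
\end{proof}

If Lemma \ref{lem_max} applied to $v_{\lambda}$, the proof would be complete.
We shall see that it does when $\F$ is finitely generated.
In general, we apply it to small perturbations of the elements of $\mathcal{S}_{\lambda}$, and estimate the measure of the set of their maximum points.
This is the sliding paraboloid form of the Alexandrov-Bakelman-Pucci argument, cf. Cabr\'e \cite{Cab} and Savin \cite{Sav}.

\begin{proof}[Proof of Theorem \ref{thm_symb} for bounded filtrations]
	By semicontinuity, $\{ m < \phi \}$ is a countable union of compact sets of the form
	\begin{equation}
		K = \{ m \leq \alpha \} \cap \{ \phi \geq \beta \} \cap \overline{\ball}_1, \qquad 0 \leq \alpha < \beta,
	\end{equation}
	each lying in a chart.
	We have to show that the Lebesgue measure $|K|$ is zero.
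	Choose $\lambda < \beta$ and $\delta \in ]0, 1[$ with $(1 - \delta) \lambda > \alpha$.
	Then choose $\kappa > 0$ such that $\kappa \, dd^c \rho_a \leq \delta \omega$ for all $a \in K$.

	For $v \in \mathcal{S}_{\lambda}$ and $a \in K$, the function $(1 - \delta)(v - \kappa \rho_a)$ is $\omega$-psh.
	By (\ref{eq_section}) and the lower bound $u_{t,d} \geq u_{0,d}$, it satisfies the hypothesis of Lemma \ref{lem_max} with $(1 - \delta) \lambda$ in place of $\lambda$.
	Thus $m > \alpha$ at its maximum points, and so
	\begin{equation}\label{eq_miss}
		\text{no maximum point of $v - \kappa \rho_a$ lies in $K$.}
	\end{equation}

	Fix $r \in ]0, 1[$.
	For $a \in K$, we have $v_{\lambda}(a) = 0$ by Lemma \ref{lem_contact}, so some $v \in \mathcal{S}_{\lambda}$ satisfies $\max_X (v - \kappa \rho_a) > - \kappa r^2$.
	This condition is open in $a$.
	By compactness, there are $\psi_1, \ldots, \psi_N \in \mathcal{S}_{\lambda}$ such that $\psi := \max_j \psi_j$ satisfies it for all $a \in K$.
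	Let $E$ be the set of all maximum points of the functions $\psi - \kappa \rho_a$, $a \in K$.
	It is compact, because $e^{\psi}$ is continuous.
	Split it into disjoint Borel sets $E_j$ with $\psi = \psi_j$ on $E_j$.

	Let $y \in E_j$ be a maximum point of $\psi - \kappa \rho_a$.
	As $\psi \leq 0$, we have $\rho_a(y) < r^2$, so $y \in \ball_2$ and $|y - a| < r$.
	The point $y$ also maximizes $\psi_j - \kappa \rho_a$, so (\ref{eq_miss}) gives
	\begin{equation}\label{eq_shell}
		E \subset \Big\{ y \in \ball_2 : 0 < \min_{a \in K} |y - a| < r \Big\}.
	\end{equation}
	On the open set $\ball_2 \cap \{ \psi_j > - \infty \}$, which contains $E_j$, consider the smooth map $\Phi_j(z) := z - \nabla \psi_j(z) / (2 \kappa)$, where the gradient is Euclidean.
	The first order condition at the maximum point $y$ says that $\Phi_j(y) = a$. Hence the sets $\Phi_j(E_j)$ cover $K$.
	The second order condition says that the symmetric matrix $D \Phi_j(y)$ is positive semidefinite.
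	Its trace is $2n - \Delta \psi_j(y) / (2 \kappa)$, which is bounded in terms of $\omega$, $\kappa$ and the chart, because $dd^c \psi_j = - \omega$ near $y$.
	Thus $|\det D \Phi_j| \leq C$ on $E_j$, with $C$ independent of $j$ and $r$.
	By the area formula,
	\begin{equation}
		|K| \leq \sum_j \int_{E_j} |\det D \Phi_j| \leq C |E|.
	\end{equation}
	As $r \to 0$, the sets on the right of (\ref{eq_shell}) decrease to the empty set. Therefore $|K| = 0$.
\end{proof}

It remains to show that for finitely generated $\F$, one can choose the degree and the constant in (\ref{eq_section}) independently of $s$, provided $\max |s| \leq 1$.
This is a version of the fact, due to Phong-Sturm \cite{PS2}, that the geodesic ray of a test configuration defines a locally bounded metric on it.
We derive it from the maximum principle, in the following standard form.

\begin{lem}\label{lem_hull}
	Let $Y$ be an irreducible complex affine variety of positive dimension, $\tau \neq 0$ a regular function on $Y$, and $K \subset Y$ a compact set.
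	There is a compact set $K' \subset \{ \tau \neq 0 \}$ such that $\max_K |F| \leq \max_{K'} |F|$ for every regular function $F$.
\end{lem}

\begin{proof}
	By Noether normalization, there is a finite morphism $\pi : Y \to \comp^N$, $N := \dim Y$.
	The image of $\{ \tau = 0 \}$ has dimension less than $N$, so it lies in the zero set of a non-zero polynomial $G$.
	In suitable linear coordinates $(z', z_N)$, we may assume that $G$ is monic in $z_N$.
	Choose $r_1$ with $\pi(K) \subset \{ |z'| \leq r_1, |z_N| \leq r_1 \}$, and then $r_2 > r_1$ such that $G$ has no zeros on $\Sigma := \{ |z'| \leq r_1, |z_N| = r_2 \}$.
	Put $K' := \pi^{-1}(\Sigma)$, which is compact as $\pi$ is proper.
	The preimage of a line $\{ z' = {\rm const} \}$ is cut out by $N - 1$ equations, so it is an affine curve without isolated points.
	Each point of $K$ lies on such a curve, and the claim follows from the maximum principle on its compact part $\{ |z_N| \leq r_2 \}$.
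\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_symb} for finitely generated filtrations]
	The algebra ${\rm Rees}(\F)$ is a domain, generated by $\tau$ and finitely many elements $F_j = \tau^{-w(\sigma_j)} \sigma_j$, with $\sigma_j \in R_{d_j} \setminus \{0\}$ and $d_j \geq 1$.
	Let $Y$ be the corresponding affine variety.
	The set $K := \{ |\tau| \leq 1, \ \max_j |F_j| \leq 1 \} \subset Y$ is compact; let $K'$ be given by Lemma \ref{lem_hull}.

	Inverting $\tau$ in ${\rm Rees}(\F)$ gives $R[\tau, \tau^{-1}]$, so $\{ \tau \neq 0 \} = \comp^* \times {\rm Spec} \, R$.
	As $L$ is ample, ${\rm Spec} \, R$ is the total space of $L^{-1}$ with the zero section contracted to a point.
	For $s \in R_k \setminus \{0\}$, $k \geq 1$, the regular function $F := \tau^{-w(s)} s$ on $Y$ satisfies
	\begin{equation}\label{eq_F}
		|F(\tau, \xi)|^2 = |\tau|^{-2 w(s)} \, |s(x)|^2 \, |\xi|^{2k}, \qquad \tau \in \comp^*, \ \xi \in L_x^{-1}.
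	\end{equation}
	On $K'$, both $|\tau|^{-1}$ and $|\xi|$ are bounded.
	By (\ref{eq_normal}), there is therefore $C_1$, independent of $s$ and $k$, such that $\max |s| \leq 1$ implies $|F|^2 \leq e^{C_1 k}$ on $K'$, and hence on $K$.

	Let $d$ be a large common multiple of the $d_j$, and let $C_2 := \max_j C_{\sigma_j, d}$.
	Given $x \in X$ and $t \geq 0$, take $\tau := e^{-t/2}$ and $\xi \in L_x^{-1}$ with $|\xi|^2 = e^{- u_{t,d}(x) - C_2}$.
	By (\ref{eq_section}) and (\ref{eq_F}), applied to the $\sigma_j$, the point $(\tau, \xi)$ lies in $K$.
	Evaluating $F$ at this point, we find that whenever $\max |s| \leq 1$,
	\begin{equation}
		\frac{1}{k} \log |s(x)|^2 + t \, \frac{w(s)}{k} \leq u_{t,d}(x) + C_1 + C_2.
	\end{equation}
	Since $u_{t,d}$ is continuous, it follows that $v_{\lambda} + t \lambda \leq u_{t,d} + C_1 + C_2$ for all $t \geq 0$ and all $\lambda$.
	If $\lambda < \phi(x)$, then $v_{\lambda}$ attains its maximum at $x$ by Lemma \ref{lem_contact}, and so $m(x) \geq \lambda$ by Lemma \ref{lem_max}.
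	Hence $m = \phi$ everywhere.
\end{proof}

\end{document}
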